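\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ol}{\overline}
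\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\As}[1]{\textup{($\mathscr A#1$)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp stability of overshoots of Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for total variation convergence of the overshoots of a Markov additive process (MAP) with finite irreducible modulator, and we determine the speed of convergence and of $\beta$-mixing. For subexponential tails we obtain exact asymptotics. For light tails we identify the exact exponential mixing rate. All conditions refer to the MAP itself rather than to its ladder process, they cover the oscillating case, and upward regularity is not needed. This sharpens the main theorem of D\"oring and Trottner and corrects the explicit exponential rate stated there. As an example we find the optimal mixing exponent of stable processes of index at most one, sampled at first exit times.
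\end{abstract}

\section{Introduction}
\subsection{Background and aims}
Let $(\xi,J)$ be a Markov additive process (MAP) whose modulator $J$ has finitely many states, and let $T_t=\inf\{s\ge0:\xi_s>t\}$. The overshoot process
\[
Z_t=(\cO_t,\cJ_t)=(\xi_{T_t}-t,\,J_{T_t}),\qquad t\ge0,
\]
is a Markov process in which the level plays the role of time. Its weak convergence is well understood. We refer to Bertoin, van Harn and Steutel \cite{BHS} for subordinators, to Doney and Maller \cite{DM} for L\'evy processes, and to Dereich, D\"oring and Kyprianou \cite{DDK} for MAPs, where it decides whether a real self-similar Markov process can be started from the origin.

Convergence in total variation and mixing were studied by D\"oring and Trottner \cite{DT}, whose results have since been used in data-driven stochastic control \cite{CST}. (We cite the arXiv version of \cite{DT} throughout.) They assume that the MAP is upward regular and that its ascending ladder height MAP has an irreducible modulator and a finite mean. They further assume that the ladder process has a positive drift, or that one of its jump measures dominates Lebesgue measure on an interval, with a side condition if the interval is bounded. Then overshoots converge in total variation \cite[Theorem 3.18]{DT}. If the ladder jumps have a moment of order $\lambda>1$, the distance to the limit is $O(t^{1-\lambda})$, and for $\lambda>2$ the stationary $\beta$-mixing coefficient is $O(t^{2-\lambda})$. Exponential moments give exponential rates \cite[Theorems 3.21 and 3.23]{DT}. The polynomial moment conditions are translated into conditions on $(\xi,J)$ when $\xi$ drifts to $\infty$, and the oscillating case is left open \cite[Remark 4.8]{DT}. To our knowledge these are the strongest results available for overshoots of general MAPs. They are sufficient conditions and upper bounds. Our aim is to replace them by equivalences and exact rates.

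Renewal theory indicates what to expect. For renewal and Markov renewal processes, total variation convergence is governed by the spread-out property; see Stone \cite{St66}, Arjas, Nummelin and Tweedie \cite{ANT}, Alsmeyer \cite{Al} and Sgibnev \cite{Sg06}. Rates follow by coupling \cite{Li,As}, and fine remainder estimates by Banach algebra methods \cite{Ro,Gr,Sg02}. The influence of complex roots of the characteristic equation is also classical, and Roynette, Vallois and Volpi \cite{RVV} use such roots to expand Laplace transforms of overshoots for a class of L\'evy processes. For a process that moves in both directions, however, renewal theory has to be applied to the ladder process, whose characteristics are rarely known. For centred random walks, Chow \cite{Ch} characterized the finiteness of ladder height moments by an integral test, which is the model for ours. A general method for lower bounds on ergodic rates is given by Bre\v sar and Mijatovi\'c \cite{BM}; here the path structure of overshoots gives exact constants directly.

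We do not use ladder processes or the Wiener--Hopf factorization. Three of our tools are adapted from earlier work: the exit time estimate of Pruitt \cite{Pr}, the coupling of renewal processes by repeated trials \cite{Li}, \cite[Section VII.2]{As}, and Stone's method of splitting off a smooth component and shifting the contour \cite{St65,St66}.

\subsection{Organization of the paper and main result}
Section \ref{sec:map} fixes the setting. Section \ref{sec:tails} estimates the tails of overshoots through the time that the MAP spends below a level. Section \ref{sec:stab} contains the ergodicity criterion and the rates for heavy tails, and Section \ref{sec:exp} treats light tails. Stable processes are considered in Section \ref{sec:ss}. Appendix \ref{sec:app} collects what we need on subexponential distributions.

To summarize the results, let $\Pi$ be the jump measure of $\xi$ and $m$ its mean, both averaged over the stationary law of $J$, and put
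\begin{equation}\label{eq:VR}
V(u)=\frac{u^2}{1+mu+\int_\R (y^2\wedge u|y|)\,\Pi(\dd y)},\quad u\ge1,\qquad
R(t)=\int_{(t+1,\infty)}V(y-t)\,\Pi(\dd y),\quad t\ge0 .
\end{equation}

\begin{theorem*}
Suppose that $J$ is irreducible and $\limsup_{s\to\infty}\xi_s=\infty$. The overshoots converge in total variation if and only if $\xi_1$ is integrable, $R(0)<\infty$ and the resolvent of $\xi$ is not singular. In this case let $\rho$ be the limit, $\ol\rho$ its tail, $d(t)$ the distance between the law of $Z_t$ and $\rho$ when $\xi_0=0$, maximized over $J_0$, and $\beta(t)$ the stationary $\beta$-mixing coefficient.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If one of $d$, $\beta$ and $R$ decays at a given polynomial or other subexponential rate, or at some exponential rate, then so do the other two.
\item If $R$ is subexponential, then $d(t)\sim\ol\rho(t)$, $\beta(t)\sim2\ol\rho(t)$ and $\ol\rho\asymp R$. The asymptotics of $\ol\rho$ are explicit if $m>0$ or if the variance is finite.
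\item The exponential decay rate of $\beta$ is the minimum of three numbers: the abscissa of exponential moments of $\Pi$, the infimum of the positive real parts of the zeros of the determinant of the matrix exponent, and the abscissa of exponential moments of the singular part of the potential measure.
\end{enumerate}
\end{theorem*}

The precise statements are Theorems \ref{thm:erg}, \ref{thm:decay}, \ref{thm:exact} and \ref{thm:exp} and Proposition \ref{prop:const}. In the setting of \cite{DT}, a ladder moment of order $\lambda$ now gives $\beta(t)=o(t^{1-\lambda})$ for every $\lambda>1$, which gains a full power of $t$ and is optimal. Corollary \ref{cor:mom} settles the oscillating case. Part (iii) shows that exponential moments alone do not determine the exponential rate, so that the explicit exponent in \cite[Theorems 3.21(i) and 3.23(i)]{DT} is not correct in general; see Remark \ref{rem:counter}.

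Two points are not addressed. We do not reduce non-singularity of the resolvent to a condition on the L\'evy triplets, although Remark \ref{rem:spread} gives simple sufficient ones. Also, the number in (iii) is shown to be the exact rate of $d$ only when it is smaller than the abscissa of exponential moments of $\Pi$. Otherwise it is a lower bound for that rate, and it can be strict.

\subsection{Basic notation}
We write $[n]=\{1,\dots,n\}$, $\R_+=[0,\infty)$ and $E=\R_+\times[n]$. For a finite signed measure $\nu$, $\|\nu\|$ is half the total mass of $|\nu|$. Thus $\|\mu-\mu'\|=\sup_{0\le h\le1}|\mu(h)-\mu'(h)|$ for probability measures. For a measure $\mu$ on $\R$ or $\R\times[n]$ and $y\in\R$, $\ol\mu(y)$ is the mass of the points whose real coordinate exceeds $y$. We write $\mu(\dd x)$ also for the marginal on that coordinate. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means that $cg\le f\le Cg$ for large arguments.

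\section{Markov additive processes and their overshoots}\label{sec:map}
Let $(\xi,J)$ be an unkilled c\`adl\`ag MAP on $\R\times[n]$ with laws $\PP^{x,i}$; see \cite[Chapter XI]{As}. The chain $J$ has generator $\bm Q=(q_{i,j})$. While $J=i$, the process $\xi$ moves like a L\'evy process $\xi^{(i)}$ with Gaussian variance $b_i^2$ and L\'evy measure $\Pi_{i,i}$. A transition from $i$ to $j$ adds an independent jump with law $F_{i,j}$. L\'evy processes are the case $n=1$. The following is our only standing assumption.
\begin{itemize}[leftmargin=3.2em]
\item[\As0] $J$ is irreducible, and $\limsup_{s\to\infty}\xi_s=\infty$ almost surely under every $\PP^{x,i}$.
\end{itemize}
Its second part says that all overshoots exist. Let $\bm\pi=(\pi(i))$ be the stationary law of $J$, and set
\[
\Pi_{i,j}=q_{i,j}F_{i,j}\quad(i\ne j),\qquad \Pi_i=\sum_j\Pi_{i,j},\qquad \Pi=\sum_i\pi(i)\Pi_i .
\]

Suppose that $\int_{(1,\infty)}y\,\Pi(\dd y)<\infty$. Then $m=\E^{0,\bm\pi}[\xi_1]\in[-\infty,\infty)$ exists and $\xi_s/s\to m$ almost surely. This is the law of large numbers for MAPs \cite[Section XI.2]{As}; the case $m=-\infty$ follows by deleting large negative jumps. By \As0 we must have $m\ge0$, so $\xi_1$ is integrable and \eqref{eq:VR} makes sense. From the definition,
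\begin{equation}\label{eq:Vprop}
V(u)/u\ \text{ is nondecreasing},\qquad V(u)/u^2\ \text{ is nonincreasing},\qquad cu\le V(u)\le u^2 .
\end{equation}
Our first condition is an integral test.
\begin{itemize}[leftmargin=3.2em]
\item[\As1] $\int_{(1,\infty)}y\,\Pi(\dd y)<\infty$ and $R(0)=\int_{(1,\infty)}V(y)\,\Pi(\dd y)<\infty$.
\end{itemize}
If $m>0$, its second part follows from the first. Under \As1, $R$ is right-continuous and decreases to $0$.

For $q>0$ define the matrix-valued measures $\bm K_q$ and $\bm U$ by
\[
(\bm K_q)_{i,j}(\dd y)=\int_0^\infty q\e^{-qs}\,\PP^{0,i}(\xi_s\in\dd y,J_s=j)\,\dd s,\qquad
U_{i,j}(\dd y)=\int_0^\infty\PP^{0,i}(\xi_s\in\dd y,J_s=j)\,\dd s .
\]
The convolution power $\bm K_q^{*r}$ describes the MAP at an independent Gamma time. Hence the $(i,j)$ entries of $\bm U$ and of all $\bm K_q^{*r}$, $r\ge1$, have the same null sets, and $\sum_{r\ge1}\bm K_q^{*r}=q\bm U$. Fix a Lebesgue null set $\mathsf N$ outside which $\bm K_1$ is absolutely continuous. The singular part of any of these measures, marked by a superscript $\mathrm s$, is its restriction to $\mathsf N$. We write $U_i=\sum_jU_{i,j}$. Our second condition says that the MAP is \emph{spread out}.
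\begin{itemize}[leftmargin=3.2em]
\item[\As2] Some entry of $\bm K_1$ is not singular with respect to Lebesgue measure.
\end{itemize}

\begin{lemma}\label{lem:sing}
Under \As2, no entry of $\bm K_1$ is singular, and the measures $U_i^{\mathrm s}$ are finite.
\end{lemma}
\begin{proof}
Write $\bm K=\bm K_1$. All entries are nonzero and $(\bm K^{*3})_{i,j}\ge K_{i,k}*K_{k,l}*K_{l,j}$, which gives the first claim. So the matrix of total masses of $\bm K^{\mathrm s}$ has row sums less than $1$. Since $(\bm K^{*r})^{\mathrm s}\le(\bm K^{\mathrm s})^{*r}$, summing over $r$ gives the second claim.
\end{proof}

\begin{remark}\label{rem:spread}
Condition \As2 holds if the resolvent of some $\xi^{(i)}$ is not singular. This is the case if $\xi^{(i)}$ has a Gaussian part, or has bounded variation and nonzero drift \cite[Section II.5]{Be}. It also holds if, for some $\eps>0$, a convolution power of the restriction of $\Pi$ to $\{|y|>\eps\}$ is not singular, because by irreducibility any prescribed finite sequence of jump types occurs with positive probability.
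\end{remark}

We use $T_t$ for all $t\in\R$. For $z\in\R\times[n]$ and $t\ge0$ put $\cP_t(z,\cdot)=\PP^z(Z_t\in\cdot)$ and $\mu_t^i=\cP_t((0,i),\cdot)$. The process $\xi$ does not exceed $t$ before $T_t$. So the strong Markov property shows that $Z$ is a Markov process with transition kernels $\cP_t$, and that $\cP_t\cP_s=\cP_{t+s}$ for $s,t\ge0$. Without upward regularity $\cP_0$ need not be the identity on $E$, which will do no harm. By spatial homogeneity,
\begin{equation}\label{eq:saw}
\cP_t((x,i),\cdot)=\mu^i_{t-x}\quad\text{if }x\le t,\qquad \cP_t((x,i),\cdot)=\delta_{(x-t,i)}\quad\text{if }x>t .
\end{equation}
If $\mu_t^i\to\rho$ in total variation, then $\rho$ is invariant, that is, $\rho\cP_s=\rho$ for all $s\ge0$. Consequently $d_j(t)=\|\mu^j_t-\rho\|$ is nonincreasing for every $j$. We put $d=\max_jd_j$ on $\R_+$ and $d=1$ on $(-\infty,0)$, so that $\|\cP_t((x,j),\cdot)-\rho\|\le d(t-x)$ for all $x$.

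For an initial law $\eta$ on $\R\times[n]$, let $\beta(\eta,t)$ be the supremum over $s\ge0$ of the $\beta$-mixing coefficient between $\sigma(Z_r,r\le s)$ and $\sigma(Z_r,r\ge s+t)$ under $\PP^\eta$. By Davydov's formula for Markov processes \cite{Da},
\begin{equation}\label{eq:dav}
\beta(\eta,t)=\sup_{s\ge0}\E^\eta\big[\|\cP_t(Z_s,\cdot)-\eta\cP_{s+t}\|\big].
\end{equation}
We abbreviate $\beta(t)=\beta(\rho,t)$.

\section{Occupation times and tails of overshoots}\label{sec:tails}
For $u>0$ and $k\in[n]$ let
\[
G_k^{x,i}(u)=\E^{x,i}\Big[\int_0^{T_0}\one_{\{\xi_s>-u,\,J_s=k\}}\,\dd s\Big].
\]
A positive overshoot is created by a jump. The compensation formula therefore gives
\begin{equation}\label{eq:comp}
\PP^{0,i}(\cO_t>y)=\PP^{-t,i}(\cO_0>y)=\sum_k\int_{(y,\infty)}G_k^{-t,i}(w-y)\,\Pi_k(\dd w),\qquad t,y\ge0 .
\end{equation}
We will show that $G_k^{x,i}(u)$ is of order $V(u)$ when $x$ is far below $0$.

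It helps to make the mean drift independent of the phase. Suppose that $\int_{(1,\infty)}y\,\Pi(\dd y)<\infty$, and let $m_i=\E[\xi_1^{(i)}]+\sum_{j\ne i}\int y\,\Pi_{i,j}(\dd y)$, so that $m=\sum_i\pi(i)m_i$. The range of $\bm Q$ consists of the vectors with $\bm\pi$-mean zero. Hence there is a vector $g\le0$ with $(\bm Qg)_i=m-m_i$ for all $i$. Put $\wt\xi=\xi+g_J$. Then $(\wt\xi,J)$ is a MAP whose jump measure $\wt\Pi_{i,j}$ is $\Pi_{i,j}$ shifted by $g_j-g_i$. For $f$ with $f(\cdot,i)\in C_b^2(\R)$ its generator is
\begin{equation}\label{eq:gen}
\cL f(x,i)=mf'(x,i)+\tfrac12b_i^2f''(x,i)+\sum_j\int\big(f(x+y,j)-f(x,i)-yf'(x,i)\big)\,\wt\Pi_{i,j}(\dd y).
\end{equation}
Define $\wt\Pi_i$ and $\wt\Pi$ as before. We claim that
\begin{equation}\label{eq:A}
A(u):=mu+\sum_i\pi(i)b_i^2+\int(y^2\wedge u|y|)\,\wt\Pi(\dd y)\asymp\frac{u^2}{V(u)} .
\end{equation}
Indeed, $A(u)\ge A(1)>0$ for $u\ge1$, since otherwise $\wt\xi$ would be constant and $\xi$ bounded. Moreover, only the finite measures $\Pi_{i,j}$, $i\neq j$, are shifted, and $\phi(y)=y^2\wedge u|y|$ satisfies $\phi(y+a)\le4\phi(y)+4a^2$. This proves \eqref{eq:A}. Finally, let
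\[
\sigma^2=\sum_i\pi(i)b_i^2+\int y^2\,\wt\Pi(\dd y)\in[0,\infty].
\]
When finite, this is the asymptotic variance $\lim_{s\to\infty}s^{-1}\operatorname{Var}(\xi_s)$, because $\wt\xi_s-ms$ is a martingale.

\begin{proposition}\label{prop:lower}
Suppose that $\limsup_{t\to\infty}\PP^{0,i}(\cO_t>M)<1/2$ for some $i$ and $M$. Then \As1 holds, and there are $c,u_0>0$ such that
\[
\liminf_{t\to\infty}\PP^{0,i}(\cO_t>y)\ge cR(y+u_0),\qquad y\ge0 .
\]
\end{proposition}
\begin{proof}
Let $\underline G_k(u)=\liminf_{x\to-\infty}G_k^{x,i}(u)$. By \eqref{eq:comp} and Fatou's lemma,
\begin{equation}\label{eq:fatou}
1\ge\liminf_{t\to\infty}\PP^{0,i}(\cO_t>y)\ge\sum_k\int_{(y,\infty)}\underline G_k(w-y)\,\Pi_k(\dd w).
\end{equation}
Enlarge $M$ so that
\[
c_0=\min_{j,k}\E^{0,j}\Big[\int_0^1\one_{\{J_s=k,\ \sup_{r\le s}|\xi_r|<M\}}\,\dd s\Big]>0 .
\]
Fix $l\in\N$. If $x$ is sufficiently negative, the overshoot over $-3lM$ is at most $M$ with $\PP^{x,i}$-probability at least $1/2$. By the strong Markov property, the expected time spent before $T_0$ in $(-3lM-M,-3lM+2M)\times\{k\}$ is then at least $c_0/2$. These sets are disjoint, so $\underline G_k(u)\ge cu$ for large $u$. Taking $y=0$ in \eqref{eq:fatou} gives the first part of \As1, and we may use \eqref{eq:gen} and \eqref{eq:A}.

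Choose $\chi\in C_b^2(\R)$ with $\chi\ge0$, $\chi(0)=0$ and $\chi=1$ outside $(-1/8,1/8)$. For $f(x,j)=\chi((x-x_0)/u)$, Taylor's formula gives $|\cL f|\le CA(u)/u^2$. Apply Dynkin's formula with $x_0=\wt\xi_0$ at the minimum of $s$ and the exit time of $\wt\xi-\wt\xi_0$ from $[-u/8,u/8]$. As $\xi-\wt\xi$ is bounded, we get for large $u$
\[
\PP^{0,j}\Big(\sup_{r\le s}|\xi_r|>u/4\Big)\le C_1s/V(u),\qquad s>0,\ j\in[n].
\]
Take $s=V(u)\min_k\pi(k)/(4C_1)$, which tends to infinity with $u$. For large $u$ the expected time that $J$ spends in $k$ up to time $s$ is at least $\pi(k)s/2$. Hence
\[
\E^{0,j}\Big[\int_0^s\one_{\{J_r=k\}}\,\dd r\,;\ \sup_{r\le s}|\xi_r|\le u/4\Big]\ge\pi(k)s/4 .
\]
Use this at time $T_{-u/2}$, on the event that the overshoot is at most $M<u/4$. The path then stays in $(-u,0)$, and we obtain $\underline G_k(u)\ge cV(u)$ for all $u\ge u_0$, say. Inserting this in \eqref{eq:fatou} proves both assertions.
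\end{proof}

A nonincreasing function $f$ is \emph{long-tailed} if $f>0$ and $f(t+1)\sim f(t)$.

\begin{proposition}\label{prop:upper}
Assume \As1.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $G_k^{x,i}(u)\le CV(u\vee1)$ for all $x,i,k,u$. Consequently, for all $t\ge0$, $i\in[n]$ and $y\in\R$,
\begin{equation}\label{eq:tau}
\PP^{0,i}(\cO_t>y)\le\tau(y):=\begin{cases}1\wedge CR(y-1),&y\ge1,\\ 1,&y<1.\end{cases}
\end{equation}
\item If $R$ is long-tailed, then $\ol\Pi(y)=o(R(y))$, and $\sup_{t\le t_0}\PP^{0,i}(\cO_t>y)=o(R(y))$ as $y\to\infty$ for every $t_0>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Fix a nonnegative $\psi\in C_b^2(\R)$ with $\psi(x)=\e^x$ for $x\le1$. For $u\ge1$ and $v\in\R^n$ let $f_v(x,j)=\psi(x/u)v_j$. For $x\le0$, formula \eqref{eq:gen} reads
\begin{equation}\label{eq:Lf}
\cL f_v(x,i)=\e^{x/u}(\bm B_uv)_i+\sum_jv_j\int_{(u,\infty)}\psi\Big(\frac{x+y}u\Big)\,\wt\Pi_{i,j}(\dd y),
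\end{equation}
where
\begin{align*}
(\bm B_uv)_i&=a_i(u)v_i+\sum_{j\ne i}(v_j-v_i)\int_{(-\infty,u]}\e^{y/u}\,\wt\Pi_{i,j}(\dd y),\\
a_i(u)&=\frac mu+\frac{b_i^2}{2u^2}+\int\Big(\e^{y/u}\one_{\{y\le u\}}-1-\frac yu\Big)\,\wt\Pi_i(\dd y).
\end{align*}
For all real $s$,
\begin{equation}\label{eq:elem}
\tfrac13(s^2\wedge|s|)-3s\one_{\{s>1\}}\le\e^s\one_{\{s\le1\}}-1-s\le2(s^2\wedge|s|).
\end{equation}
Thus $|a_i(u)|\le C/V(u)\le C/u$ by \eqref{eq:A}. Since also $|\e^s\one_{\{s\le1\}}-1|\le2|s|$, it follows that $\bm B_u=\bm Q+O(1/u)$.

By \eqref{eq:Vprop} and \As1, $\delta(u):=\int_{(u,\infty)}V\,\dd\wt\Pi\to0$, and $u^{-1}\int_{(u,\infty)}y\,\wt\Pi(\dd y)\le\delta(u)/V(u)$. So the lower bound in \eqref{eq:elem} shows that
\[
a(u):=\sum_i\pi(i)a_i(u)\asymp1/V(u).
\]
Choose a vector $w(u)$ with $(\bm Qw(u))_i=a(u)-a_i(u)$ and $|w(u)|\le C/V(u)$, and put $v(u)=\one+w(u)$. Then $v(u)\to\one$ and
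\begin{equation}\label{eq:Bv}
(\bm B_uv(u))_i=a_i(u)+(\bm Qw(u))_i+O\big(|w(u)|/u\big)=a(u)\big(1+O(1/u)\big).
\end{equation}
For $x\le0$ define
\[
L_k^{x,i}(u)=\E^{x,i}\Big[\int_0^{T_0}\e^{\wt\xi_s/u}\one_{\{J_s=k\}}\,\dd s\Big],\qquad L^{x,i}=\sum_kL_k^{x,i}.
\]
We have $\wt\xi\le\xi\le0$ before $T_0$. For large $u$ and $v=v(u)$, the last term in \eqref{eq:Lf} is nonnegative. Dynkin's formula at $T_0\wedge s$, with $s\to\infty$, therefore yields
\begin{equation}\label{eq:dynkin}
\tfrac12a(u)L^{x,i}(u)\le\E^{x,i}\big[f_{v(u)}(\wt\xi_{T_0},J_{T_0})\big]-f_{v(u)}(x+g_i,i)\le C .
\end{equation}
Hence $L^{x,i}(u)\le CV(u)$ for large $u$, uniformly in $x$. As $G_k^{x,i}(u)\le CL^{x,i}(u)$ for $u\geq1$ and $G_k^{x,i}$ is nondecreasing, the first claim follows. Now \eqref{eq:tau} follows from \eqref{eq:comp}, because $(w-y)\vee1\le w-(y-1)$ for $w>y$.

(ii) For $y\geq M\ge1$ we have $R(y-M)\ge V(M)\ol\Pi(y)$. So $\limsup\ol\Pi/R\le1/V(M)$, which is arbitrarily small. By \eqref{eq:tau} the laws of $\xi_{T_0}$ under $\PP^{x,i}$, $x\le0$, are tight. The middle expression in \eqref{eq:dynkin} thus tends to $0$ as $u\to\infty$, uniformly in $x\in[-t_0,0]$. Given $\eps>0$, there is therefore $M>1$ with $G_k^{x,i}(u)\le\eps V(u)$ for these $x$ and all $u\ge M$. By \eqref{eq:comp},
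\[
\sup_{t\le t_0}\PP^{0,i}(\cO_t>y)\le C\eps R(y)+CV(M)\ol\Pi(y),
\]
with $C$ independent of $\eps$. This proves (ii).
\end{proof}

\section{Ergodicity and mixing of overshoots}\label{sec:stab}
The next two lemmas explain why \As2 is sufficient and why it is necessary.

\begin{lemma}\label{lem:doeblin}
Assume \As2. For every $M>0$ there are $\ell,\eps>0$ such that
\[
\|\cP_\ell(z,\cdot)-\cP_\ell(z',\cdot)\|\le1-\eps,\qquad z,z'\in[0,M]\times[n].
\]
\end{lemma}
\begin{proof}
Let $\bm K=\bm K_1$. By Lemma \ref{lem:sing}, $K_{1,1}$ dominates a nonzero measure with a bounded integrable density. The convolution square of this density is continuous and nonzero. Hence suitable powers $(\bm K^{*r})_{1,1}\ge K_{1,1}^{*r}$ dominate a positive multiple of Lebesgue measure on intervals as long as we please. Choose $M'$ with $K_{i,1}([-M',M'])>0$ for all $i$, and choose $r$ for the length $2M'+M+1$. Then there are a unit interval $I$ and $c>0$ such that all the measures $\delta_x*(\bm K^{*(r+1)})_{i,1}$, with $x\in[0,M]$ and $i\in[n]$, dominate $c$ times Lebesgue measure on $I$. So if $\gamma$ is an independent sum of $r+1$ standard exponential times, the laws of $(\xi_\gamma,J_\gamma)$ under $\PP^z$ and $\PP^{z'}$ are at distance at most $1-c$.

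Choose $\ell$ such that $\PP^z(T_\ell\le\gamma)\le c/4$ for all $z\in[0,M]\times[n]$. Let $0\le h\le1$ and $f=\cP_\ell h$. The Markov property at $\gamma$ gives $|f(z)-\E^z[f(\xi_\gamma,J_\gamma)]|\le c/4$. Thus $|f(z)-f(z')|\le1-c/2$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that $\mu_t^i\to\rho$ in total variation. Let $\varphi\colon\R\times[n]\to[0,1]$ be measurable, with $\varphi(\cdot,j)=0$ Lebesgue almost everywhere for each $j$. Then
\[
\int_t^{t+1}\E^{0,i}\big[\varphi(\xi_{T_s},J_{T_s})\big]\,\dd s\le d_i(t),\qquad t\ge0 .
\]
\end{lemma}
\begin{proof}
The integrand is at most $d_i(t)+\int\varphi(s+y,j)\,\rho(\dd y,\dd j)$. By Fubini's theorem the last term vanishes for almost every $s$.
\end{proof}

\begin{theorem}\label{thm:erg}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $i$, the laws $\mu_t^i$ converge in total variation as $t\to\infty$.
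\item There is a law $\rho$ such that $\|\eta\cP_t-\rho\|\to0$ and $\beta(\eta,t)\to0$ for every initial law $\eta$.
\item There is an invariant law under which $Z$ is $\beta$-mixing.
\item \As1 and \As2 hold.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies (c). If (c) holds with invariant law $\rho$, then the nonincreasing function $t\mapsto\|\cP_t(z,\cdot)-\rho\|$ tends to $0$ for $\rho$-almost every $z$, by \eqref{eq:dav}. With \eqref{eq:saw} this gives (a).

Assume (a). Proposition \ref{prop:lower} gives \As1. If \As2 fails, then $\PP^{0,i}$-almost surely $\xi_r\in\mathsf N$ for almost every $r$. By Fubini's theorem, $\varphi(x,j)=\sum_k(\bm K_1)_{j,k}(\mathsf N-x)$ vanishes for almost every $x$. On the other hand, for every $s\geq0$,
\[
\E^{0,i}\big[\varphi(\xi_{T_s},J_{T_s})\big]=\E^{0,i}\Big[\int_0^\infty\e^{-r}\one_{\mathsf N}(\xi_{T_s+r})\,\dd r\Big]=1 .
\]
Lemma \ref{lem:smooth} gives $d_i\equiv1$, a contradiction. So (d) holds.

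Assume (d). Define the nonincreasing function
\[
D(t)=\sup\big\{\|\mu_s^i-\mu_{s'}^j\|:\ i,j\in[n],\ s,s'\ge t\big\},\qquad t\ge0,
\]
and set $D=1$ on $(-\infty,0)$. By \eqref{eq:saw},
\begin{equation}\label{eq:DD}
\|\cP_r((y,k),\cdot)-\cP_r((y',k'),\cdot)\|\le D(r-y\vee y'),\qquad r\geq 0 .
\end{equation}
Choose $M$ with $\tau(M)\le1/4$, and take $\ell,\eps$ from Lemma \ref{lem:doeblin}. For $s,s'\ge\ell$, the measure $\mu^i_{s-\ell}\otimes\mu^j_{s'-\ell}$ gives mass at least $1/2$ to $([0,M]\times[n])^2$. Applying $\cP_\ell$ shows that $D(\ell)\le p:=1-\eps/2$.

Now let $s,s'\ge t\ge\ell$. Let $(W,W')$ be a maximal coupling of $\mu^i_{s-t+\ell}$ and $\mu^j_{s'-t+\ell}$, and let $Y$ be the larger of the real coordinates of $W$ and $W'$. Then
\[
\PP(W\ne W',\,Y>y)\le p\wedge2\tau(y),\qquad y\in\R .
\]
Applying $\cP_{t-\ell}$ and \eqref{eq:DD} gives $\|\mu^i_s-\mu^j_{s'}\|\le\E[D(t-\ell-Y);\,W\ne W']$. Let $\nu$ be the measure on $\R_+$ with tail $\ol\nu(y)=p\wedge2\tau(y-\ell)$. It has mass $p<1$. Since $y\mapsto D(t-y)$ is nonnegative and nondecreasing, we conclude that
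\begin{equation}\label{eq:renD}
D(t)\le\int D(t-y)\,\nu(\dd y),\qquad t\ge\ell .
\end{equation}
By Lemma \ref{lem:ren}, $D(t)\to0$. So the $\mu_t^i$ converge in total variation to a common limit $\rho$, and $d\le D$. For any $\eta$ we get $\|\eta\cP_t-\rho\|\le\int d(t-x)\,\eta(\dd x)\to0$. Finally, \eqref{eq:dav}, \eqref{eq:saw} and \eqref{eq:tau} give
\begin{equation}\label{eq:betaeta}
\beta(\eta,t)\le2\sup_{s\ge0}\E^\eta[d(t-\cO_s)],\qquad \sup_{s\ge0}\PP^\eta(\cO_s>y)\le\ol\eta(y)+\tau(y).
\end{equation}
Hence $\beta(\eta,t)\to0$, which proves (b).
\end{proof}

Under the hypotheses of \cite{DT}, the limit $\rho$ is of course the law given in \cite[Theorem 3.18]{DT} in terms of the ladder process.

For the rest of this section and in Section \ref{sec:exp} we assume \As1 and \As2. Propositions \ref{prop:lower} and \ref{prop:upper} then give
\begin{equation}\label{eq:rhoR}
cR(y+u_0)\le\ol\rho(y)\le CR(y-1),\qquad y\ge1 .
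\end{equation}
By invariance and \eqref{eq:saw}, $\rho(\{(y,i)\})\ge\rho(\{(y+t,i)\})$ for $y,t>0$. One atom in $(0,\infty)\times[n]$ would thus produce uncountably many, so there is none. Therefore \eqref{eq:dav} and \eqref{eq:saw} yield
\begin{equation}\label{eq:beta}
\beta(t)=\ol\rho(t)+\int_{[0,t]\times[n]}d_j(t-x)\,\rho(\dd x,\dd j)\le\int d(t-x)\,\rho(\dd x).
\end{equation}
Letting $s\to\infty$ in \eqref{eq:dav} also shows that
\begin{equation}\label{eq:betalow}
\beta(\eta,t)\ge\beta(t)\ge\ol\rho(t)\qquad\text{for every initial law }\eta .
\end{equation}

By a \emph{decay property} of a nonincreasing function $f\geq0$ we mean any one of the following:
\begin{enumerate}[label=(D\arabic*)]
\item $f=O(\ol F)$, for a fixed subexponential distribution $F$;
\item $f=o(\ol F)$, for a fixed subexponential distribution $F$;
\item $\int_1^\infty t^{\gamma-1}f(t)\,\dd t<\infty$, for a fixed $\gamma>0$;
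\item $f(t)=O(\e^{-\lambda t})$ for some $\lambda>0$.
\end{enumerate}
The first two include the rates $t^{-\gamma}$ for $\gamma>0$ and $\exp(-ct^\gamma)$ for $0<\gamma<1$.

\begin{theorem}\label{thm:decay}
If one of the functions $R$, $\ol\rho$, $d$ and $\beta$ has a given decay property, then all four have it. In that case $\beta(\eta,\cdot)$ has it too, for every initial law $\eta$ such that $\ol\eta$ has it.
\end{theorem}
\begin{proof}
By \eqref{eq:rhoR}, $R$ has the property if and only if $\ol\rho$ has it. If they do, then so does $d\le D$, by \eqref{eq:renD} and Lemma \ref{lem:ren}. So do $\beta$ and $\beta(\eta,\cdot)$, by \eqref{eq:beta}, \eqref{eq:betaeta} and Lemma \ref{lem:ren}(i). If $\beta$ has the property, then so does $\ol\rho\le\beta$.

It remains to pass from $d$ to $\ol\rho$. For $M>0$ and $t\ge0$, invariance gives
\begin{align*}
\ol\rho(M)&=\ol\rho(t+M)+\int_{[0,t]\times[n]}\ol{\mu^j_{t-x}}(M)\,\rho(\dd x,\dd j)\\
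&\ge\ol\rho(t+M)+(1-\ol\rho(t))\,\ol\rho(M)-\int_{[0,t]}d(t-x)\,\rho(\dd x).
\end{align*}
Rearrange, and average over $t\in[s,s+M]$. With $\eps_M=M^{-1}\int_0^Md(r)\,\dd r$, monotonicity yields
\[
\ol\rho(s+2M)\le\ol\rho(M)\,\ol\rho(s)+\int\big(\eps_M\wedge d(s-x)\big)\,\rho(\dd x),\qquad s\ge0 .
\]
Fix $M$ so large that $\ol\rho(M)+\eps_M<1$. Let $\nu_0$ be the measure on $\R_+$ with tail $\ol{\nu_0}(y)=\eps_M\wedge d((y-1)+)$. The last integral is at most $\int\ol{\nu_0}(s-x)\,\rho(\dd x)=\int\ol\rho(s-y)\,\nu_0(\dd y)$. Thus
\[
\ol\rho(t)\le\int\ol\rho(t-y)\,\nu_1(\dd y),\quad t\ge2M,\qquad\text{where }\nu_1=\big(\ol\rho(M)\delta_0+\nu_0\big)*\delta_{2M}.
\]
The measure $\nu_1$ has mass less than $1$, and its tail inherits the decay property from $d$. Lemma \ref{lem:ren} completes the proof.
\end{proof}

\begin{corollary}\label{cor:mom}
For every $\gamma>0$ the four conditions
\[
\int_1^\infty y^\gamma V(y)\,\Pi(\dd y)<\infty,\quad \int y^\gamma\rho(\dd y)<\infty,\quad\int_1^\infty t^{\gamma-1}d(t)\,\dd t<\infty,\quad\int_1^\infty t^{\gamma-1}\beta(t)\,\dd t<\infty
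\]
are equivalent, and they imply $d(t)+\beta(t)=o(t^{-\gamma})$.
\end{corollary}
\begin{proof}
By \eqref{eq:Vprop}, $\int_0^{y-1}t^{\gamma-1}V(y-t)\,\dd t\asymp y^\gamma V(y)$. So the first condition is (D3) for $R$, by Fubini's theorem. Apply Theorem \ref{thm:decay}, and use monotonicity for the last claim.
\end{proof}

In the setting of \cite{DT}, the formula for $\rho$ in their Theorem 3.18 shows that the ladder jumps have a moment of order $\lambda>1$ exactly when $\rho$ has a moment of order $\lambda-1$. Corollary \ref{cor:mom} with $\gamma=\lambda-1$ thus characterizes these moments in terms of $(\xi,J)$, also when $m=0$, and it gives $\beta(t)=o(t^{1-\lambda})$.

We turn to exact asymptotics. A function is called subexponential if, for large arguments, it is the tail of a subexponential distribution.

\begin{theorem}\label{thm:exact}
Suppose that $R$ is subexponential. Then $\ol\rho$ is subexponential, $\ol\rho\asymp R$, and for every $z\in\R\times[n]$,
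\[
\|\cP_t(z,\cdot)-\rho\|\sim\ol\rho(t),\qquad\beta(t)\sim2\ol\rho(t),\qquad t\to\infty .
\]
\end{theorem}
\begin{proof}
Since $R$ is long-tailed, \eqref{eq:rhoR} gives $\ol\rho\asymp R$. By invariance and Proposition \ref{prop:upper}(ii),
\[
\ol\rho(t)-\ol\rho(t+1)=\int_{[0,1]\times[n]}\ol{\mu^j_{1-x}}(t)\,\rho(\dd x,\dd j)=o(\ol\rho(t)).
\]
So $\ol\rho$ is long-tailed, and subexponential by (S1) in Appendix \ref{sec:app}. Theorem \ref{thm:decay} gives a constant $C_2$ with $d\le C_2\ol\rho$ on $\R$.

We first show that, for fixed $x\ge0$ and $i,j\in[n]$,
\begin{equation}\label{eq:grad}
\|\mu^j_{t-x}-\mu^i_t\|=o(\ol\rho(t)).
\end{equation}
Fix $s>x$ and let $\nu=\mu^j_{s-x}-\mu^i_s$. This signed measure has total mass zero, and the tail of $|\nu|$ is $o(\ol\rho)$ by Proposition \ref{prop:upper}(ii). For $t>s$ we have $\mu^j_{t-x}-\mu^i_t=\int(\cP_{t-s}(z,\cdot)-\rho)\,\nu(\dd z)$. By (S2),
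\[
\|\mu^j_{t-x}-\mu^i_t\|\le C_2\int\ol\rho(t-s-y)\,|\nu|(\dd y)=\big(C_2|\nu|(E)+o(1)\big)\ol\rho(t).
\]
Since $|\nu|(E)\le4d(s-x)$ and $s$ is arbitrary, \eqref{eq:grad} follows.

Let $\rho_t$ be the law of $(x-t,j)$ under $\rho(\dd x,\dd j)$ conditioned on $x>t$. The identity $\rho=\rho\cP_t$ can be written as
\begin{equation}\label{eq:split}
\rho-\mu^i_t=\ol\rho(t)(\rho_t-\mu^i_t)+\int_{[0,t]\times[n]}(\mu^j_{t-x}-\mu^i_t)\,\rho(\dd x,\dd j).
\end{equation}
Fix $M$. On $\{x\le M\}$ the norm of the integrand is at most $2d(t-M)=O(\ol\rho(t))$. So this part of the integral is $o(\ol\rho(t))$, by \eqref{eq:grad} and dominated convergence. By (S2), the norm of the rest is at most
\[
2C_2\int_{(M,t]}\ol\rho(t-x)\,\rho(\dd x)\sim2C_2\,\ol\rho(M)\,\ol\rho(t).
\]
As $M$ is arbitrary, the integral in \eqref{eq:split} is $o(\ol\rho(t))$. Because $\ol\rho$ is long-tailed, $\rho_t$ gives vanishing mass to each bounded set, while the $\mu_t^i$ are tight. Hence $\|\rho_t-\mu^i_t\|\to1$, and $d_i(t)\sim\ol\rho(t)$ for every $i$. The first assertion follows from \eqref{eq:saw}.

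In the integral over $[0,t]\times[n]$ in \eqref{eq:beta}, the range $x>t-M$ contributes at most $\ol\rho(t-M)-\ol\rho(t)=o(\ol\rho(t))$. On the remaining range, $d_j(t-x)/\ol\rho(t-x)$ is uniformly close to $1$ if $M$ is large. So the integral is asymptotic to $\int_{[0,t]}\ol\rho(t-x)\,\rho(\dd x)$, which is asymptotic to $\ol\rho(t)$ by (S2).
\end{proof}

In the two main cases the constants can be read off from $\Pi$.

\begin{proposition}\label{prop:const}
Suppose that $R$ is long-tailed. Then, as $t\to\infty$,
\[
\ol\rho(t)\sim\begin{cases}\displaystyle\frac1m\int_{(t,\infty)}(y-t)\,\Pi(\dd y),&\text{if }m>0,\\[3ex]
\displaystyle\frac1{\sigma^2}\int_{(t,\infty)}(y-t)^2\,\Pi(\dd y),&\text{if }m=0\text{ and }\sigma^2<\infty .\end{cases}
\]
\end{proposition}
\begin{proof}
We use the notation from the proof of Proposition \ref{prop:upper}. For $x\le-u$, the strong Markov property at $T_{-u}$ gives $G_k^{x,i}(u)=\int G_k^{y-u,j}(u)\,\mu^i_{-u-x}(\dd y,\dd j)$, with a bounded integrand. So $G_k^{x,i}(u)$ converges as $x\to-\infty$ to a nondecreasing limit $G_k(u)\le CV(u\vee1)$. By dominated convergence,
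\begin{gather}
\ol\rho(t)=\sum_k\int_{(t,\infty)}G_k(w-t)\,\Pi_k(\dd w),\qquad t>0,\label{eq:rhoG}\\
L_k(u):=\lim_{x\to-\infty}L_k^{x,i}(u)=\frac{\e^{g_k/u}}u\int_0^\infty\e^{-r/u}G_k(r)\,\dd r .\notag
\end{gather}
Put $L=\sum_kL_k$. For $x\le0$ and $y>u$ we have $\psi((x+y)/u)\le C(1\wedge\e^{(x+y)/u})\le C\e^{x/y}$. So for large $u$ the last term in \eqref{eq:Lf} contributes at most $C|v|\int_{(u,\infty)}L^{x,i}(y)\,\wt\Pi(\dd y)\le C|v|\delta(u)$ to Dynkin's formula at $T_0$. Letting $x\to-\infty$ in that formula, we find
\[
\int\psi\Big(\frac{y+g_j}u\Big)v_j\,\rho(\dd y,\dd j)=\sum_lL_l(u)(\bm B_uv)_l+O\big(|v|\delta(u)\big).
\]
For $v=v(u)$ the left side tends to $1$ as $u\to\infty$, so $L(u)\sim1/a(u)$ by \eqref{eq:Bv}. Next take a fixed $v$ with $(\bm Qv)_l=\one_{\{l=k\}}-\pi(k)$. Since $\bm B_u=\bm Q+O(1/u)$, we get $L_k(u)-\pi(k)L(u)=O(1+L(u)/u)$. As $L(u)\to\infty$, this gives $L_k(u)\sim\pi(k)/a(u)$.

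By \eqref{eq:elem} and dominated convergence, $a(u)\sim m/u$ in the first case and $a(u)\sim\sigma^2/(2u^2)$ in the second. Karamata's Tauberian theorem \cite[Section XIII.5]{Fe} yields $G_k(u)\sim\pi(k)u/m$ and $G_k(u)\sim\pi(k)u^2/\sigma^2$, respectively. Insert this in \eqref{eq:rhoG}. For fixed $M$, the range $(t,t+M]$ contributes $O(\ol\Pi(t))$ to each of the integrals involved, and this is $o(\ol\rho(t))$ by Proposition \ref{prop:upper}(ii) and \eqref{eq:rhoR}. The result follows.
\end{proof}

For example, let $\ol\Pi(y)\sim cy^{-\lambda}$. Then $R$ is regularly varying in both cases, and
\[
d(t)\sim\frac{\beta(t)}2\sim\frac{c\,t^{1-\lambda}}{m(\lambda-1)}\quad(m>0,\ \lambda>1),\qquad
d(t)\sim\frac{\beta(t)}2\sim\frac{2c\,t^{2-\lambda}}{\sigma^2(\lambda-1)(\lambda-2)}\quad(m=0,\ \sigma^2<\infty,\ \lambda>2).
\]

\section{The exact exponential rate}\label{sec:exp}
For a bounded function $f\ge0$ let $\kappa(f)=\sup\{\lambda\ge0:f(t)=O(\e^{-\lambda t})\}$. Put
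\[
\lambda_1=\sup\Big\{\lambda\ge0:\int_{(1,\infty)}\e^{\lambda y}\,\Pi(\dd y)<\infty\Big\}.
\]
For $0\le\Re z<\lambda_1$ the matrix exponent $\bm\Psi(z)$ exists, with $\E^{0,i}[\e^{z\xi_s};J_s=j]=(\e^{s\bm\Psi(z)})_{i,j}$. With $\inf\varnothing=\infty$, define
\begin{align*}
\lambda_2&=\inf\big\{\Re z:\ 0<\Re z<\lambda_1,\ \det\bm\Psi(z)=0\big\},\\
\lambda_3&=\sup\Big\{\lambda\ge0:\int\e^{\lambda y}\,U_i^{\mathrm s}(\dd y)<\infty\text{ for all }i\Big\},\qquad\kappa=\lambda_1\wedge\lambda_2\wedge\lambda_3 .
\end{align*}
Note that $\lambda_3=\infty$ if the resolvent is absolutely continuous away from the origin.

\begin{theorem}\label{thm:exp}
We have
\[
\kappa(\beta)=\kappa(d)\wedge\lambda_1=\kappa ,
\]
and $\kappa>0$ if and only if $\lambda_1>0$. For $0<\lambda<\kappa$ there is $C$ such that $\|\cP_t((x,i),\cdot)-\rho\|\le C\e^{-\lambda(t-x)}$ for all $x,i,t$, and $\beta(\eta,t)=O(\e^{-\lambda t})$ whenever $\int\e^{\lambda x}\eta(\dd x)<\infty$.
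\end{theorem}
\begin{proof}
Since $V(1)\ol\Pi(t+1)\le R(t)\le\int_{(t+1,\infty)}y^2\,\Pi(\dd y)$, we have $\kappa(\ol\rho)=\kappa(R)=\lambda_1$. By \eqref{eq:tau},
\begin{equation}\label{eq:expmom}
\sup_{t\geq0,\,i\in[n]}\E^{0,i}\big[\e^{\lambda\cO_t}\big]<\infty,\qquad\lambda<\lambda_1 .
\end{equation}
If $\lambda_1=0$, Theorem \ref{thm:decay} gives $\kappa(d)=\kappa(\beta)=0$. From now on let $\lambda_1>0$. Then $\kappa(d)>0$, by the same theorem.

\smallskip
\emph{Step 1: $\kappa(d)\le\lambda_3$.} Let $B=\mathsf N\cap(t+1,\infty)$ and $\varphi(x,j)=U_j(B-x)$. As $B-x$ is a Lebesgue null set, $\varphi(x,j)=U_j^{\mathrm s}(B-x)$. By Lemma \ref{lem:sing} and Fubini's theorem, $\varphi$ is bounded uniformly in $t$ and vanishes for almost every $x$. For $s\in[t,t+1]$ the set $B$ is not visited before $T_s$, so $U_i(B)=\E^{0,i}[\varphi(\xi_{T_s},J_{T_s})]$. Lemma \ref{lem:smooth} gives $U_i^{\mathrm s}((t+1,\infty))\le Cd(t)$, and the claim follows.

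\smallskip
\emph{Step 2: $\kappa(d)\wedge\lambda_1\le\lambda_2$.} Otherwise there are $z$, $\theta$ and a vector $v\ne0$ with $\bm\Psi(z)v=0$ and $0<\Re z<\theta<\kappa(d)\wedge\lambda_1$. Put $h(y,j)=\e^{zy}v_j$. Then $h(\xi_s,J_s)$ is a martingale. Up to $T_t$ it is dominated by $|v|\e^{(t+\cO_t)\Re z}$, which is integrable by \eqref{eq:expmom}. Optional stopping gives
\begin{equation}\label{eq:eigen}
\mu_t^i(h)=\e^{-zt}v_i,\qquad t\ge0,\ i\in[n].
\end{equation}
For functions on $E$ let $|f|_\theta=\sup_{y,j}\e^{-\theta y}|f(y,j)|$. By \eqref{eq:saw}, $\cP_1=S+S'$, where
\[
Sf(y,j)=\one_{\{y>1\}}f(y-1,j),\qquad S'f(y,j)=\one_{\{y\le1\}}\cP_1f(y,j).
\]
We have $|Sf|_\theta\le\e^{-\theta}|f|_\theta$, and $\sup|S'f|\le C|f|_\theta$ by \eqref{eq:expmom}. So $h_l=S'S^lh$ satisfies $\sup|h_l|\le C\e^{-\theta l}$. The telescoping identity $\cP_1^k=S^k+\sum_{l<k}\cP_1^{k-1-l}S'S^l$ gives
\[
\mu_k^i(h)=\mu_0^i(S^kh)+\sum_{l=0}^{k-1}\mu^i_{k-1-l}(h_l),\qquad k\in\N .
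\]
Since $d(t)\le C\e^{-\theta t}$, it follows that $|\mu_k^i(h)-\sum_{l\ge0}\rho(h_l)|\le Ck\e^{-\theta k}$. By \eqref{eq:eigen} the series must vanish. Hence $|v_i|\e^{-k\Re z}\le Ck\e^{-\theta k}$ for all $k$ and $i$, which forces $v=0$, a contradiction.

Steps 1 and 2 show that $0<\kappa(d)\wedge\lambda_1\le\kappa$.

\smallskip
\emph{Step 3: $\kappa(d)\ge\kappa$.} Fix $0<\eps<\theta<\lambda<\kappa$ with $\eps<\kappa(d)$. We show that $d(t)=O(\e^{-\theta t})$. For a matrix $\bm M$ of signed measures on $\R$ write
\[
\wh{\bm M}(z)=\int\e^{zy}\,\bm M(\dd y),\qquad|\!|\!|\bm M|\!|\!|=\max_i\sum_j\int(1\vee\e^{\lambda y})\,|M_{i,j}|(\dd y).
\]
This norm is submultiplicative under convolution. It bounds the row-sum norm of $\wh{\bm M}(z)$ for $0\le\Re z\le\lambda$. Choose $q$ so large that $\bm K=\bm K_q$ has finite norm. On this strip $\wh{\bm K}(z)=q(q\bm I-\bm\Psi(z))^{-1}$, and so $\bm I-\wh{\bm K}(z)=-q^{-1}\bm\Psi(z)\wh{\bm K}(z)$. Since $\lambda<\lambda_2$, this matrix is invertible on the strip $\Sigma=\{\eps/2\le\Re z\le\lambda\}$.

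We construct a convolution inverse of $\delta_0\bm I-\bm K$. Since $\lambda<\lambda_3$, the sum $\sum_{r\ge1}(\bm K^{*r})^{\mathrm s}=q\bm U^{\mathrm s}$ has finite norm. So $|\!|\!|(\bm K^{*r})^{\mathrm s}|\!|\!|<1/4$ for some $r$. Approximating the absolutely continuous part, we can write $\bm K^{*r}=\bm\Gamma+\bm H$, where $\bm\Gamma$ has a density in $C_c^\infty$ and $|\!|\!|\bm H|\!|\!|\le1/2$. Let $\bm A=\sum_{l=0}^{r-1}\bm K^{*l}$. On $\Sigma$ we have $\bm I-\wh{\bm K}^r=\wh{\bm A}(\bm I-\wh{\bm K})$, and therefore
\begin{equation}\label{eq:inv}
(\bm I-\wh{\bm K})^{-1}=(\bm I-\wh{\bm H})^{-1}\big(\wh{\bm A}+\wh{\bm\Gamma}(\bm I-\wh{\bm K})^{-1}\big).
\end{equation}
Moreover $\wh{\bm\Gamma}(z)=O(|z|^{-2})$ on $\Sigma$. For large $|\Im z|$ the row-sum norm of $\wh{\bm K}(z)^r$ is thus at most $3/4$, and $(\bm I-\wh{\bm K})^{-1}=(\bm I-\wh{\bm K}^r)^{-1}\wh{\bm A}$ is bounded there. By continuity it is bounded on all of $\Sigma$. So $\bm\Omega=\wh{\bm\Gamma}(\bm I-\wh{\bm K})^{-1}$ is continuous on $\Sigma$, analytic in its interior and $O(|z|^{-2})$. By Cauchy's theorem,
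\[
\bm\omega(y)=\frac1{2\pi}\int_\R\e^{-(a+\mathrm is)y}\,\bm\Omega(a+\mathrm is)\,\dd s
\]
does not depend on $a\in[\eps/2,\lambda]$. Hence $|\bm\omega(y)|\le C(\e^{-\eps y/2}\wedge\e^{-\lambda y})$. By Fourier inversion, the measure $\bm\omega(y)\,\dd y$ has transform $\bm\Omega$ on $\{\eps\le\Re z\le\theta\}$. Put
\[
\bm W=\sum_{l\ge0}\bm H^{*l}*\big(\bm A+\bm\omega(y)\,\dd y\big).
\]
Then $\int(\e^{\eps y}+\e^{\theta y})\,|W_{i,j}|(\dd y)<\infty$ for all $i,j$. By \eqref{eq:inv} and uniqueness of Fourier transforms, $\bm W*(\delta_0\bm I-\bm K)=\delta_0\bm I$.

Let matrix measures act on functions by $\bm Mf(x,i)=\sum_j\int f(x+y,j)\,M_{i,j}(\dd y)$. Fix $h\colon E\to[0,1]$ and set
\[
f(x,i)=\E^{x,i}[h(Z_0)]-\rho(h),\qquad(x,i)\in\R\times[n].
\]
Then $|f(x,i)|\le d(-x)\le C\e^{\eps x}$. Let $\mathbf e$ be an independent exponential time of rate $q$. The Markov property at $\mathbf e$ gives $|f-\bm Kf|(x,i)\le\PP^{x,i}(T_0\le\mathbf e)$. The strong Markov property at $T_0$ gives
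\[
\e^{\theta x}\,\E^{0,i}[\e^{\theta\xi_{\mathbf e}}]\ge\PP^{x,i}(T_0\le\mathbf e)\min_j\E^{0,j}[\e^{\theta\xi_{\mathbf e}}].
\]
Thus $|f-\bm Kf|(x,i)\le C\e^{\theta x}$. The bound $|f|\le C\e^{\eps x}$ justifies Fubini's theorem in the identity $f=\bm W(f-\bm Kf)$. Therefore $|f(x,i)|\le C\e^{\theta x}$, with $C$ independent of $h$. Taking $x=-t$ and the supremum over $h$ gives $d(t)\le C\e^{-\theta t}$.

We have now proved that $\kappa(d)\wedge\lambda_1=\kappa$. The two bounds in the last sentence of the theorem follow from $\|\cP_t((x,i),\cdot)-\rho\|\le d(t-x)$ and from \eqref{eq:betaeta} and \eqref{eq:expmom}. The choice $\eta=\rho$ gives $\kappa(\beta)\ge\kappa$.

\smallskip
\emph{Step 4: $\kappa(\beta)\le\kappa$.} By \eqref{eq:betalow}, $\kappa(\beta)\le\lambda_1$. Let $0<\lambda<\kappa(\beta)$. It suffices to show that $d(t)=O(\e^{-\lambda t})$. Let $I$ be the set of phases $j$ with $\rho(\R_+\times\{j\})>0$. For $j\in I$, monotonicity of $d_j$ and \eqref{eq:beta} give $d_j(t)\le C\beta(t)$ for large $t$. So $d_j(t)\le C\e^{-\lambda t}$.

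Now let $i$ be any phase, and put $\phi(a)=\int_a^\infty\PP^{0,i}(\cJ_s\notin I)\,\dd s$. Under $\PP^\rho$, almost surely $\cJ_t\in I$ for almost every $t\geq0$. Let $\zeta$ be the first time at which $J=i$, and let $\xi^*=\sup_{s\le\zeta}\xi_s$. By the strong Markov property,
\[
0=\E^\rho\Big[\int_{\xi^*}^\infty\one_{\{\cJ_t\notin I\}}\,\dd t\Big]=\E^\rho\big[\phi(\xi^*-\xi_\zeta)\big].
\]
So $\phi(a)=0$ for some finite $a$, and there is $s$ such that $\mu_s^i$ is carried by $\R_+\times I$. For $t>s$, \eqref{eq:saw} and \eqref{eq:expmom} then give
\[
d_i(t)\le\int\|\cP_{t-s}(z,\cdot)-\rho\|\,\mu_s^i(\dd z)\le C\int\e^{-\lambda(t-s-y)}\,\mu^i_s(\dd y)=O(\e^{-\lambda t}).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:counter}
Let $\xi_s=as+N_s$, where $N$ is a standard Poisson process and $a>0$. This subordinator satisfies the hypotheses of \cite{DT}, and $\lambda_1=\infty$. The explicit bounds in \cite[Theorems 3.21(i) and 3.23(i)]{DT} would therefore give decay faster than every exponential. However, $\Psi(z)=az+\e^z-1$, and by Hurwitz's theorem this function has, for small $a$, a zero $z_a$ with $z_a\to2\pi\mathrm i$ as $a\downarrow0$. We have $\Re z_a>0$, because $|1-az|>1\ge|\e^z|$ whenever $\Re z\le0$ and $z\ne0$. Thus $0<\kappa(d)=\kappa(\beta)\le\Re z_a$, and the true rate tends to $0$ with $a$. The statement in \cite{DT} that some exponential rate holds is not affected.
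\end{remark}

\begin{remark}
If $\kappa<\lambda_1$, then $\kappa(d)=\kappa$. If $\kappa=\lambda_1$, the distance from a fixed starting point can decay faster than the mixing coefficient. For a compound Poisson subordinator with standard exponential jumps, $d$ vanishes on $\R_+$, while $\beta(t)=\e^{-t}$.
\end{remark}

\section{Application to stable processes}\label{sec:ss}
The mixing rate for stable processes in \cite[Proposition 5.2]{DT} is derived from the explicit exponent discussed in Remark \ref{rem:counter}. Theorem \ref{thm:exp} shows that this rate is nevertheless correct, that its exponent is optimal, and that it extends to the Cauchy process.

Let $X$ be a strictly $\alpha$-stable L\'evy process with jumps of both signs and $\alpha\in(0,1)$, or the symmetric Cauchy process ($\alpha=1$). Start it from $x\ne0$. Put $S_r=\inf\{s\ge0:|X_s|>r\}$, and let $b(s)$ be the supremum over $t\ge1$ of the $\beta$-mixing coefficient between $\sigma(X_{S_r},1\le r\le t)$ and $\sigma(X_{S_r},r\ge st)$.

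\begin{proposition}
For every $\delta>0$ there are $c,C>0$ such that $cs^{-\alpha}\le b(s)\le Cs^{-\alpha+\delta}$ for all $s\ge1$.
\end{proposition}
\begin{proof}
The process $X$ is unbounded and does not hit $0$. By the Lamperti--Kiu representation \cite{CPR}, a continuous time change turns $(\log|X|,\operatorname{sgn}X)$ into a MAP satisfying \As0. We have $X_{S_r}=r\cJ_{\log r}\exp(\cO_{\log r})$, so $b(s)=\beta(\eta,\log s)$, where $\eta$ is the point mass at $(\log|x|,\operatorname{sgn}x)$.

The characteristics of this MAP are computed in \cite{CPR} and recalled in \cite[Section 5]{DT}. Its two L\'evy measures are infinite and absolutely continuous, both tails of $\Pi$ decay exponentially, and $\ol\Pi(y)\asymp\e^{-\alpha y}$. So \As1 holds and $\lambda_1=\alpha$. By \cite[Theorem 27.7]{Sa}, $\xi_s$ has a density for every $s>0$. Hence \As2 holds and $\lambda_3=\infty$.

Let $p$ be the positivity parameter of $X$ and $\wh p=1-p$. In the standard normalization, and for $-1<\Re z<\alpha$, the matrix exponent is \cite{KKPW,Ky}
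\[
\bm\Psi(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}\pi
\begin{pmatrix}-\sin(\pi(\alpha\wh p-z))&\sin(\pi\alpha\wh p)\\ \sin(\pi\alpha p)&-\sin(\pi(\alpha p-z))\end{pmatrix},
\]
where we have applied the reflection formula for $\Gamma$. Therefore
\[
\det\bm\Psi(z)=-\pi^{-2}\,\Gamma(\alpha-z)^2\,\Gamma(1+z)^2\sin(\pi z)\sin(\pi(\alpha-z)).
\]
This has no zero with $0<\Re z<\alpha\le1$. Thus $\kappa=\alpha$, and Theorem \ref{thm:exp} gives the upper bound. For the lower bound, \eqref{eq:betalow} and \eqref{eq:rhoR} give $\beta(\eta,t)\ge\ol\rho(t)\ge c\,\ol\Pi(t+u_0+1)\ge c\e^{-\alpha t}$.
\end{proof}

\appendix
\section{Subexponential distributions and a renewal inequality}\label{sec:app}
A distribution $F$ on $\R_+$ with unbounded support is subexponential if $\ol{F*F}\sim2\ol F$. Its tail is then long-tailed. We use the following standard facts about such an $F$; see \cite[Chapter 3]{FKZ}.
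\begin{enumerate}[label=(S\arabic*)]
\item If $F'$ is a distribution on $\R_+$ whose tail is long-tailed and $\ol{F'}\asymp\ol F$, then $F'$ is subexponential.
\item If $F_1,F_2$ are distributions on $\R_+$ with $\ol{F_k}/\ol F\to c_k\in[0,\infty)$, then $\ol{F_1*F_2}/\ol F\to c_1+c_2$. In particular, if $\nu$ is a finite measure on $\R_+$ and $\ol\nu/\ol F$ has a finite limit, then
\[
\int_{[0,t]}\ol F(t-y)\,\nu(\dd y)=\big(\nu(\R_+)+o(1)\big)\ol F(t).
\]
\item If $Y_1,Y_2,\dots$ are independent with law $F$, and $\Lambda$ is an independent geometric random variable, then $\PP(Y_1+\dots+Y_\Lambda>t)\sim\E[\Lambda]\,\ol F(t)$.
\end{enumerate}
The decay properties (D1)--(D4) are plainly preserved by shifts, constant multiples and finite sums, and they pass to smaller functions.

\begin{lemma}\label{lem:ren}
Let $f\colon\R\to[0,1]$ be nonincreasing, let $\nu$ be a finite measure on $\R_+$, and fix a decay property.
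\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ and $\ol\nu$ have the property, then so does $t\mapsto\int f(t-y)\,\nu(\dd y)$.
\item Suppose that $\nu$ has mass $p\in(0,1)$ and that $f(t)\le\int f(t-y)\,\nu(\dd y)$ for all $t\ge t_0$. Then $f(t)\to0$. If $\ol\nu$ has the property, then so does $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For tails of nonnegative random variables, each property is preserved under sums of two independent variables and under geometric sums of i.i.d.\ variables. For (D3) this follows from $(y_1+\dots+y_k)^\gamma\le k^\gamma\sum_ly_l^\gamma$. For (D4) it follows by evaluating moment generating functions close to $0$. For (D1) and (D2), suppose that $\PP(Y>t)\le c\ol F(t)$ for large $t$. Then $Y$ is stochastically dominated by a variable whose tail equals $c\ol F(t)$ for large $t$, and we apply (S1)--(S3). In the case of (D2) we then let $c\downarrow0$.

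Part (i) follows, because $f$ is dominated by the tail of a nonnegative random variable that equals $f((t-1)+)$ for $t\ge0$.

For (ii), let $Y_1,Y_2,\dots$ be independent with law $\nu/p$, and let $\Lambda$ be independent of them with $\PP(\Lambda=k)=(1-p)p^k$, $k\ge0$. The function $f^*(t)=\PP(Y_1+\dots+Y_\Lambda>t-t_0)$ equals $1$ for $t<t_0$. For $t\ge t_0$ it satisfies $f^*(t)=\int f^*(t-y)\,\nu(\dd y)$. Hence $\sup(f-f^*)^+\le p\sup(f-f^*)^+$, so $f\le f^*$. Both claims follow.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} G. Alsmeyer. Quasi-stochastic matrices and Markov renewal theory. arXiv:1312.3090.
\bibitem{ANT} E. Arjas, E. Nummelin and R. L. Tweedie. Uniform limit theorems for non-singular renewal and Markov renewal processes. \emph{J. Appl. Probab.} 15 (1978), 112--125.
\bibitem{As} S. Asmussen. \emph{Applied Probability and Queues}. 2nd ed., Springer, 2003.
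\bibitem{Be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BHS} J. Bertoin, K. van Harn and F. W. Steutel. Renewal theory and level passage by subordinators. \emph{Statist. Probab. Lett.} 45 (1999), 65--69.
\bibitem{BM} M. Bre\v sar and A. Mijatovi\'c. Subexponential lower bounds for $f$-ergodic Markov processes. arXiv:2403.14826.
\bibitem{CPR} L. Chaumont, H. Pant\'i and V. Rivero. The Lamperti representation of real-valued self-similar Markov processes. \emph{Bernoulli} 19 (2013), 2494--2523.
\bibitem{Ch} Y. S. Chow. On moments of ladder height variables. \emph{Adv. in Appl. Math.} 7 (1986), 46--54.
\bibitem{CST} S. Christensen, C. Strauch and L. Trottner. Learning to reflect: a unifying approach for data-driven stochastic control strategies. arXiv:2104.11496.
\bibitem{Da} Yu. A. Davydov. Mixing conditions for Markov chains. \emph{Theory Probab. Appl.} 18 (1973), 312--328.
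\bibitem{DDK} S. Dereich, L. D\"oring and A. E. Kyprianou. Real self-similar processes started from the origin. \emph{Ann. Probab.} 45 (2017), 1952--2003.
\bibitem{DM} R. A. Doney and R. A. Maller. Stability of the overshoot for L\'evy processes. \emph{Ann. Probab.} 30 (2002), 188--212.
\bibitem{DT} L. D\"oring and L. Trottner. Stability of overshoots of Markov additive processes. arXiv:2102.03238.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. 2nd ed., Wiley, 1971.
\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary. \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}. 2nd ed., Springer, 2013.
\bibitem{Gr} R. Gr\"ubel. On subordinated distributions and generalized renewal measures. \emph{Ann. Probab.} 15 (1987), 394--415.
\bibitem{KKPW} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo and A. R. Watson. The hitting time of zero for a stable process. \emph{Electron. J. Probab.} 19 (2014).
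\bibitem{Ky} A. E. Kyprianou. Deep factorisation of the stable process. \emph{Electron. J. Probab.} 21 (2016); arXiv:1502.07399.
\bibitem{Li} T. Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.
\bibitem{Pr} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.
\bibitem{Ro} B. A. Rogozin. An estimate of the remainder term in limit theorems of renewal theory. \emph{Theory Probab. Appl.} 18 (1973), 662--677.
\bibitem{RVV} B. Roynette, P. Vallois and A. Volpi. L\'evy processes: hitting time, overshoot and undershoot II. Asymptotic behaviour. arXiv:math/0507193.
\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Sg02} M. S. Sgibnev. Stone's decomposition of the renewal measure via Banach-algebraic techniques. \emph{Proc. Amer. Math. Soc.} 130 (2002), 2425--2430.
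\bibitem{Sg06} M. S. Sgibnev. The matrix analogue of the Blackwell renewal theorem on the real line. \emph{Sb. Math.} 197 (2006), 369--386.
\bibitem{St65} C. Stone. On moment generating functions and renewal theory. \emph{Ann. Math. Statist.} 36 (1965), 1298--1301.
\bibitem{St66} C. Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} 37 (1966), 271--275.
\end{thebibliography}

\end{document}
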